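\documentclass[11pt]{article}

\usepackage[letterpaper,width=135mm,height=203mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{Proof}{\textsc{Proof.}}{\hspace{8mm}\mbox{\textsc{qed}}\smallskip}

\newcommand{\ii}{\iota^{i}}

\begin{document}

\begin{center}
\textbf{\large Cyclic Colorings and the Maximum Independent Isolation Number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set of vertices is isolating if no edge survives the deletion of the set and its neighbors.
The independent isolation number of a graph is the least size of an isolating set that is independent.
Boyer and Goddard showed that for a connected $k$-colorable graph of order $n\ge 3$ with $k\ge4$ this number is at most
$(k+2)n/(2k+6)$, and left the true maximum open. We show that the correct constant is $(k-1)/(2k)$, and so is $3/8$ for planar graphs.
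Indeed, we find the maximum for chromatic number $k$ and order $n$ exactly when $n-k$ is even, and to within one otherwise.
Further, we determine the maximum over all connected graphs of order $n$: for $n\ge 20$ it is $\lfloor (n+3)/2-\sqrt n\rfloor$.
\end{abstract}

\section{Introduction}

Following Caro and Hansberg~\cite{CH}, a set $X$ of vertices of a graph $G$ is \textit{isolating} if $G-N[X]$ is edgeless,
where $N[X]$ consists of $X$ and all neighbors of its vertices. The smallest size of such a set is the \textit{isolation number} $\iota(G)$.
If $X$ must also be independent, one obtains the \textit{independent isolation number} $\ii(G)$.
The latter goes back to Peters~\cite{Peters} and Lewis et al.~\cite{LHHF}, under the name independent vertex-edge domination number.

For ordinary isolation the extremal question has a simple answer.

\begin{theorem} \label{t:third} {\normalfont\cite{CH,Zylinski}}
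Apart from $K_2$ and $C_5$, every connected graph $G$ of order $n$ has $\iota(G)\le n/3$.
\end{theorem}

Boyer and Goddard~\cite{BG1} gave a reason for this bound. By repeating the colors $1,2,3$ along paths and cycles,
they built a $3$-coloring in which the vertices that are not dominated by all three colors are independent.
Each color class is then isolating, and the smallest class gives the bound.

Independent isolation behaves differently. Peters~\cite{Peters} noted the bound $n/2$, and Boutrig et al.~\cite{BCHH} showed that it is
strict for connected graphs of order at least~$3$. In a later paper, Boyer and Goddard~\cite{BG2} raised the question of the maximum for given order,
and constructed graphs with value $n/2-O(\sqrt n)$. They also brought in the chromatic number:

\begin{theorem} \label{t:known} {\normalfont\cite{BG2}}
Let $G$ be a connected graph of order $n$.\\
(a) If $G$ is $3$-colorable, then $\ii(G)\le (n+1)/3$. For every $n\equiv 2 \pmod 3$ there is such a graph with equality.\\
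(b) If $G$ is $k$-colorable, where $k\ge 4$ and $n\ge 3$, then $\ii(G)\le (k+2)n/(2k+6)$.
\end{theorem}

Their examples have value about $(k-1)n/(2k)$, and they left open the actual maximum for $k\ge 4$.
For instance, for planar graphs their results place the constant between $3/8$ and $3/7$.

In Section~\ref{s:chromatic} we show that the constant is $(k-1)/(2k)$, and we find the additive term as well.
In Section~\ref{s:order} we deduce the exact maximum for every order. These results are the analogs for isolation of two
bounds on the independent domination number: the bound $(k-1)n/k-(k-2)$ of MacGillivray and Seyffarth~\cite{MS} for connected graphs with chromatic number $k\ge3$,
and the bound $n+2-2\sqrt n$ of Favaron~\cite{Favaron} for graphs without isolated vertices.
Section~\ref{s:cliques} extends the main bound to the isolation of larger cliques.

The method carries the idea of~\cite{BG1} over to proper $k$-colorings. We arrange that the colors advance cyclically along paths out of one vertex.
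Then, away from that vertex, every vertex is either dominated by three colors, or dominated by two and left isolated by a third.
The color classes need not be isolating, but they can be completed cheaply. Completing the classes of a coloring and averaging
is also a step in the proof of Theorem~\ref{t:known}(b), where a Grundy coloring is used instead.

\section{Colorings where Each Class Dominates the Next} \label{s:coloring}

Throughout, a \textit{$k$-coloring} is a proper coloring $c$ by the integers modulo $k$, and $A_i$ is the set of vertices of color $i$.
A vertex \textit{sees} a color if that color occurs in its closed neighborhood. It is \textit{full} if it sees all $k$ colors, and
\textit{thin} if it sees exactly two. A vertex $v$ is \textit{supported} if it has a neighbor of color $c(v)-1$.

We need three lemmas. The shifting argument in the first is familiar from work on colorful paths~\cite{ALN,ATT},
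and a version for three colors is used in~\cite{BG2}.

\begin{lemma} \label{l:shift}
Let $G$ be a connected $k$-colorable graph of order at least $2$, and let $z$ be any vertex. Then $G$ has a $k$-coloring in which $z$ has color~$0$,
some neighbor of $z$ has color~$1$, and every vertex other than $z$ is supported.
\end{lemma}
\begin{Proof}
Given a $k$-coloring with $c(z)=0$, let $R$ be the set of vertices that can be reached from $z$ by a path along which the color goes up by $1$ at each step.
Choose the coloring so that $R$ is as large as possible. It suffices to show that $R=V(G)$.

Suppose not. No edge $uv$ with $u\in R$ and $v\notin R$ has $c(v)=c(u)+1$. Hence subtracting $1$ from the color of every vertex outside $R$ keeps the coloring proper.
The colors on $R$ are unchanged, so by maximality $R$ is unchanged, and the step can be repeated indefinitely.
But $G$ is connected, so some edge $uv$ has $u\in R$ and $v\notin R$. After fewer than $k$ steps this edge has $c(v)=c(u)+1$, a contradiction.
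\end{Proof}

The other two lemmas are standard.

\begin{lemma} \label{l:full}
If $G$ has chromatic number $k$, then in every $k$-coloring there is a full vertex of each color.
\end{lemma}
\begin{Proof}
If no vertex of $A_i$ is full, then give each vertex of $A_i$ a color that it does not see. Since $A_i$ is independent, the result is proper, and it avoids color~$i$.
\end{Proof}

We write $|F|$ for the order of a graph $F$.

\begin{lemma} \label{l:greedy}
If $F$ has no isolated vertex, then $2\ii(F)\le |F|$. If moreover $F$ has a vertex of degree $d$, then $2\ii(F)\le |F|-d+1$.
\end{lemma}
\begin{Proof}
While an edge remains, choose an end of it and delete the closed neighborhood of that vertex. The chosen vertices form an independent isolating set,
and every step deletes at least two vertices. If one starts with a vertex of degree $d$, then the first step deletes $d+1$ vertices.
\end{Proof}

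\section{Graphs with Given Chromatic Number} \label{s:chromatic}

Let $\delta_3=2$, $\delta_4=1$, and $\delta_k=0$ for $k\ge 5$. For $k\ge 3$ define
\[
f_k(n)\;=\;1+\frac{(k-1)(n-k)+\delta_k}{2k}\;=\;\frac{n+3}{2}-\frac12\left(k+\frac{n-\delta_k}{k}\right).
\]
Thus $f_3(n)=(n+1)/3$ is the bound of Theorem~\ref{t:known}(a), and $f_4(n)=(3n-3)/8$. Our main result is:

\begin{theorem} \label{t:main}
If $G$ is a connected graph with order $n$ and chromatic number $k\ge 4$, then $\ii(G)\le f_k(n)$.
\end{theorem}

We extend each of the $k$ color classes to an independent isolating set and bound the total size.
The count comes first. It is too large by at most one vertex, because of the vertex $z$ of Lemma~\ref{l:shift}, and we then deal with this excess.

\subsection{Completing the Color Classes}

Since $G$ has chromatic number $k$, it has a vertex $z$ of degree at least $k-1$. Fix a $k$-coloring as in Lemma~\ref{l:shift}.
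By Lemma~\ref{l:full}, we can fix a set $B$ of $k$ full vertices, one of each color.

For each color $i$, let $F_i$ be the graph obtained from $G-N[A_i]$ by discarding its isolated vertices.
So a vertex lies in $F_i$ exactly when neither it nor some one of its neighbors sees color $i$.
The union of $A_i$ and an independent isolating set of $F_i$ is an independent isolating set of $G$.

If $z$ lies in $F_{-1}$, then let $D$ be its closed neighborhood in $F_{-1}$ and let $\varepsilon=1$. Otherwise let $D=\emptyset$ and $\varepsilon=0$.
Let $e$ be the number of colors $i\neq -1$ such that $z$ lies in $F_i$ and has degree at least $2$ there.
Finally, for a vertex $v$, let $m(v)$ be the number of colors $i$ such that $v$ lies in $F_i$, where the color $-1$ is not counted if $v\in D$.

\begin{claim} \label{c:sum}
$2k\,\ii(G)\le 2n+2\varepsilon-e+\sum_v m(v)$.
\end{claim}
\begin{Proof}
We have $\ii(G)\le |A_i|+\ii(F_i)$ for every color $i$. By Lemma~\ref{l:greedy}, $2\ii(F_i)\le |F_i|$, and this improves by $1$ for each color counted by $e$.
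The same lemma, applied with the vertex $z$ when $\varepsilon=1$, gives $2\ii(F_{-1})\le |F_{-1}|-|D|+2\varepsilon$.
Now sum over the colors, noting that $\sum_i |A_i|=n$ and $\sum_i|F_i|-|D|=\sum_v m(v)$.
\end{Proof}

\begin{claim} \label{c:count}
(a) If $v$ sees exactly $p$ colors, then $m(v)\le k-p$, and the inequality is strict if $v\in D$.\\
(b) Every vertex $v$ has $m(v)\le k-3$.
\end{claim}
\begin{Proof}
Part (a) holds because a vertex of $F_i$ does not see color $i$. Every vertex sees at least two colors, so by (a) we may assume in (b) that $v$ is thin and not in $D$.
It is enough to find a color $i$ such that $v$ does not see $i$ and yet is not in $F_i$.

If $v=z$, then it sees just the colors $0$ and $1$. Since $z\notin D$, the color $-1$ will do.

If $v\ne z$, then $v$ is supported, and so all its neighbors have color $c(v)-1$. Take $i=c(v)-2$, which $v$ does not see.
Every neighbor of $v$ other than $z$ is supported and hence sees $i$. Thus if $v$ were in $F_i$, its neighbor there would be $z$.
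But then $c(v)=1$ and $i=-1$, so that $v\in D$, a contradiction.
\end{Proof}

For $v\notin B$, define the \textit{saving} at $v$ to be $s(v)=k-3-m(v)$. This is nonnegative by Claim~\ref{c:count}(b).
Let $S=e+\sum_{v\notin B}s(v)$. Since $m(v)=0$ for $v\in B$, Claim~\ref{c:sum} becomes
\[
2k\,\ii(G)\;\le\; 2k+(k-1)(n-k)+2\varepsilon-S .
\]
If $\varepsilon=0$, then the theorem follows.

\subsection{When $z$ is in $F_{-1}$}

Assume now that $\varepsilon=1$. Then $z$ does not see color $-1$; in particular, $z\notin B$.
We must show that $S\ge 2-\delta_k$. That is, we need $S\ge 1$ if $k=4$, and $S\ge 2$ if $k\ge 5$.

\begin{claim} \label{c:neighbor}
Let $x$ be a neighbor of $z$ that is not in $B$. If $x$ sees a color other than $-1$, $0$, and $c(x)$, then $s(x)\ge 1$.
\end{claim}
\begin{Proof}
The vertex $x$ sees that color, the color $0$, and its own color. These three are distinct and none is $-1$.
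If $x$ sees $-1$ as well, then it sees at least four colors. If it does not, then $x\in D$.
Either way, $m(x)\le k-4$ by Claim~\ref{c:count}(a).
\end{Proof}

\begin{claim}
If $z$ is thin, then $S\ge k-3$.
\end{claim}
\begin{Proof}
All neighbors of $z$ have color $1$, so at most one is in $B$, and at least $k-2$ are not.
Suppose two of the latter see no color outside $\{-1,0,1\}$. Then for each of the other $k-3$ colors $i$, these two vertices and $z$ all lie in $F_i$, and so $e\ge k-3$.
Otherwise, Claim~\ref{c:neighbor} applies to at least $k-3$ neighbors of $z$.
\end{Proof}

\begin{claim}
If $z$ is not thin, then $S\ge 2-\delta_k$.
\end{claim}
\begin{Proof}
As $z\in D$, Claim~\ref{c:count}(a) shows that $s(z)\ge 1$, and that $s(z)\ge 2$ if $z$ sees four or more colors.
So we may assume that $k\ge 5$ and that $z$ sees exactly three colors.

Then at most two neighbors of $z$ are in $B$. Since $z$ has degree at least $4$, it has two neighbors $x$ and $x'$ outside $B$.
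Also, there is a color $i\ne -1$ that $z$ does not see. If neither $x$ nor $x'$ sees $i$, then $e\ge 1$.
If one of them does, say $x$, then $i$ is none of $-1$, $0$, $c(x)$, and so $s(x)\ge 1$ by Claim~\ref{c:neighbor}.
In both cases $S\ge 2$.
\end{Proof}

These two claims finish the proof of Theorem~\ref{t:main}.

\subsection{Sharpness and Consequences}

We use the construction from~\cite{BG2}, with the number of pendant paths allowed to vary.
Let $M(k,t)$ be obtained from $K_k$ and $t$ disjoint copies of $K_2$ by joining one end of each copy to a vertex of the clique,
in such a way that no vertex of the clique receives more than $\lceil t/k\rceil$ copies. Let $M'(k,t)$ be obtained from $M(k,t)$ by
adding a path on three new vertices and joining one of its ends to a vertex of the clique.
These graphs have orders $k+2t$ and $k+2t+3$, and for $k\ge 2$ they have chromatic number $k$.

\begin{lemma} \label{l:example}
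For $k\ge 2$ and $t\ge 1$, we have
\[
\ii(M(k,t))\;\ge\; 1+t-\lceil t/k\rceil\;=\;1+\lfloor (k-1)t/k\rfloor .
\]
The same bound holds if a leaf is attached to the clique, and the bound increased by $1$ holds for $M'(k,t)$.
\end{lemma}
\begin{Proof}
Let $X$ be an independent isolating set. For each pendant copy of $K_2$, the set $X$ contains either a vertex of the copy or the vertex of the clique to which it is attached.
If $X$ avoids the clique, then it has at least $t$ vertices in the copies. Otherwise it has exactly one vertex in the clique and at least $t-\lceil t/k\rceil$ in the copies.
In $M'(k,t)$, the last edge of the added path forces $X$ to contain a vertex of that path too.
\end{Proof}

\begin{theorem} \label{t:exact}
Let $n\ge k\ge 4$, and consider the maximum of $\ii(G)$ over the connected graphs $G$ with order $n$ and chromatic number $k$.
If $n-k$ is even, then this maximum equals
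\[
1+\left\lfloor \frac{(k-1)(n-k)}{2k}\right\rfloor .
\]
If $n-k$ is odd, then it equals $\lfloor f_k(n)\rfloor$ or $\lfloor f_k(n)\rfloor-1$.
\end{theorem}
\begin{Proof}
Let $t=\lfloor (n-k)/2\rfloor$. The graph $M(k,t)$, with a leaf attached to the clique if $n-k$ is odd, shows that the maximum is at least $1+\lfloor (k-1)t/k\rfloor$.
(For $t=0$ this is trivial.) If $n-k$ is even, then this value is $\lfloor f_k(n)\rfloor$, because $\delta_k\le 1$.
If $n-k$ is odd, then $f_k(n)\le 3/2+(k-1)t/k$. Now apply Theorem~\ref{t:main}.
\end{Proof}

We can now give the constant for $k$-colorable graphs.

\begin{corollary} \label{c:colorable}
Let $k\ge 4$, and let $G$ be a connected $k$-colorable graph of order $n$.\\
(a) Unless $G$ is $K_2$ or $C_5$, we have $\ii(G)\le (k-1)n/(2k)$. The constant is best possible.\\
(b) If $n>k^2$, then $\ii(G)\le f_k(n)$.
\end{corollary}
\begin{Proof}
(a) If $G$ has chromatic number $j\ge 4$, then
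\[
\ii(G)\;\le\; f_j(n)\;=\;\frac{(j-1)n}{2j}-\frac{j-3}{2}+\frac{\delta_j}{2j}\;<\;\frac{(k-1)n}{2k}.
\]
If $G$ is $3$-colorable, then $\ii(G)\le\lfloor (n+1)/3\rfloor$, which is at most $3n/8$ unless $n$ is $2$ or $5$.
A connected graph of order $5$ other than $C_5$ has an isolating set of size~$1$ by Theorem~\ref{t:third}, and such a set is independent.
The graphs $M(k,t)$ with $t$ large show that the constant cannot be reduced.

(b) From the second expression for $f_j$, the inequality $f_j(n)\le f_{j+1}(n)$ holds for $n\ge 17$ if $j=3$, for $n\ge 25$ if $j=4$, and for $n\ge j(j+1)$ if $j\ge 5$.
So $f_3(n)\le\dots\le f_k(n)$, and Theorems~\ref{t:known}(a) and~\ref{t:main} apply.
\end{Proof}

\begin{corollary}
If $G$ is a connected planar graph of order $n\ge 17$, then $\ii(G)\le\lfloor (3n-3)/8\rfloor$. This is attained for every such $n$ with $n\not\equiv 1\pmod 8$.
\end{corollary}
\begin{Proof}
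The bound follows from the Four Color Theorem and Corollary~\ref{c:colorable}(b). The graphs $M(4,t)$ and $M'(4,t)$ are planar.
By Lemma~\ref{l:example}, they give at least $\lfloor (3n-4)/8\rfloor$ for even $n$ and at least $\lfloor (3n-5)/8\rfloor$ for odd $n$.
These values equal $\lfloor (3n-3)/8\rfloor$ unless $8$ divides $3n-3$.
\end{Proof}

\section{Graphs of Given Order} \label{s:order}

The additive term in Theorem~\ref{t:main} allows one to optimize over the chromatic number.

\begin{theorem} \label{t:order}
The maximum independent isolation number of a connected graph of order $n$ is $\lfloor (n+1)/3\rfloor$ for $2\le n\le 19$, and is
\[
\left\lfloor \frac{n+3}{2}-\sqrt n\right\rfloor \qquad\mbox{for $n\ge 20$.}
\]
\end{theorem}
\begin{Proof}
The case $n=2$ is trivial, so let $n\ge 3$. Put $g(n)=(n+3)/2-\sqrt n$. The inequality $g(n)\le f_3(n)$ is equivalent to $(\sqrt n-3)^2\le 2$, and so holds exactly when $n\le 19$.
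Thus the claimed value is the larger of $\lfloor f_3(n)\rfloor$ and $\lfloor g(n)\rfloor$.

\textit{Upper bound.} Let $G$ have chromatic number $k$. If $k\le 3$, use Theorem~\ref{t:known}(a). If $k\ge 5$, then $f_k(n)\le g(n)$ since $k+n/k\ge 2\sqrt n$.
So let $k=4$. For $n\le 17$ we have $f_4(n)\le f_3(n)$. For $n=18,\dots,24$, both $\lfloor f_4(n)\rfloor$ and $\lfloor f_3(n)\rfloor$ take the values $6,6,7,7,7,8,8$.
For $n\ge 25$ we have $f_4(n)\le g(n)$, as this is equivalent to $(\sqrt n-3)(\sqrt n-5)\ge 0$.

\textit{Lower bound for $n\le 19$.} If $n\equiv 2\pmod 3$, use Theorem~\ref{t:known}(a). Otherwise, take a path on $\lfloor n/3\rfloor$ vertices,
attach a pendant $K_2$ to each of its vertices, and attach one further leaf to the path if $n\equiv 1\pmod 3$. Every isolating set meets each of the
$\lfloor n/3\rfloor$ disjoint triples formed by a pendant $K_2$ and its vertex of attachment.

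\textit{Lower bound for $n\ge 20$.} Let $h$ be the least integer such that $h\ge 2\sqrt n$ and $h\not\equiv n\pmod 2$. Then $\lfloor g(n)\rfloor=(n+3-h)/2$.
We choose integers $k$ and $q$ with $k+q=h$, with $q$ odd, and with $kq\ge n$, as follows.

If $h$ is odd, let $\{k,q\}=\{(h-1)/2,(h+1)/2\}$. Then $kq\ge n-1/4$, and so $kq\ge n$.
If $h\equiv 2\pmod 4$, let $k=q=h/2$.
If $h\equiv 0\pmod 4$, let $\{k,q\}=\{h/2-1,h/2+1\}$. Here $h^2/4$ is even and $n$ is odd, so $kq=h^2/4-1\ge n$.

In each case $k\equiv n\pmod 2$ and $3\le k\le n-2$. Put $t=(n-k)/2$. Then $t/k\le (q-1)/2$, and the right-hand side is an integer.
By Lemma~\ref{l:example}, the graph $M(k,t)$, which has order $n$, has independent isolation number at least
$1+t-(q-1)/2=(n+3-h)/2$.
\end{Proof}

\section{Isolating Larger Cliques} \label{s:cliques}

The same coloring handles cliques of any order. Let $\ii_r(G)$ be the least size of an independent set $X$ such that $G-N[X]$ contains no $K_r$; see~\cite{FK}.
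So $\ii_1$ is the independent domination number and $\ii_2=\ii$.

\begin{theorem} \label{t:cliques}
Let $r\ge 1$. If $G$ is a connected graph with order $n$ and chromatic number $k\ge r+1$, then
\[
\ii_r(G)\;\le\; 1+\frac{(k-1)(n-k)}{kr}+\frac1k .
\]
The integer part of this bound is attained whenever $n=k+rt$ with $t\ge 1$ and $t\not\equiv 1\pmod k$.
\end{theorem}
\begin{Proof}
Take a $k$-coloring as in Lemma~\ref{l:shift}. Let $A'_i=A_i$ for every $i$, except that $z$ is added to $A'_{-1}$ if $z$ is not supported.
These sets are independent, have total size at most $n+1$, and satisfy $A_i\subseteq N[A'_{i-1}]$ for every $i$.
Let $W_i$ be the set of vertices that lie in an $r$-clique of $G-N[A'_i]$. Repeatedly choosing a vertex in a surviving $r$-clique and deleting its closed neighborhood shows that
$\ii_r(G)\le |A'_i|+|W_i|/r$.

We claim that every vertex $v$ lies in at most $k-r-1$ of the sets $W_i$. This is clear if $v$ sees more than $r$ colors, or if $v$ lies in no $r$-clique.
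So assume that the set $C$ of colors seen by $v$ has size exactly $r$. Since $r<k$, there is a color $j\in C$ with $j-1\notin C$.
Every $r$-clique through $v$ has a vertex of color $j$, and so meets $N[A'_{j-1}]$. Hence $v\notin W_i$ for all $i$ in $C\cup\{j-1\}$, which proves the claim.

By Lemma~\ref{l:full}, at least $k$ vertices lie in no $W_i$. Summing over the colors gives
\[
k\,\ii_r(G)\;\le\; n+1+\frac{(k-r-1)(n-k)}{r}\;=\;k+1+\frac{(k-1)(n-k)}{r}.
\]

For sharpness, use pendant copies of $K_r$ in place of $K_2$ in the construction of $M(k,t)$, each attached by one edge.
The argument of Lemma~\ref{l:example} gives the lower bound $1+\lfloor (k-1)t/k\rfloor$.
This equals $1+\lfloor ((k-1)t+1)/k\rfloor$ unless $t\equiv 1\pmod k$.
\end{Proof}

For $r=1$, this is the bound of MacGillivray and Seyffarth apart from the term $1/k$.

\section{Further Thoughts}

Theorem~\ref{t:exact} leaves a gap of one when $n-k$ is odd. For planar graphs of order at least $17$, only the orders $n\equiv 1\pmod 8$ are affected,
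and we do not know whether $\delta_4$ can be reduced to $0$. Our extremal graphs have many leaves, so one would also like sharp bounds when the minimum degree is larger.
Bounded degree is open as well: for connected cubic graphs of order more than $6$, the upper bound in~\cite{BG2} is $(n+1)/3$, while the best examples there have value $3n/10$.

\begin{thebibliography}{99}

\bibitem{ALN} S. Akbari, V. Liaghat, and A. Nikzad, Colorful paths in vertex coloring of graphs, \textit{Electron. J. Combin.} 18 (2011), P17.

\bibitem{ATT} M. Alishahi, A. Taherkhani, and C. Thomassen, Rainbow paths with prescribed ends, \textit{Electron. J. Combin.} 18 (2011), P86.

\bibitem{BCHH} R. Boutrig, M. Chellali, T.W. Haynes, and S.T. Hedetniemi, Vertex-edge domination in graphs, \textit{Aequationes Math.} 90 (2016), 355--366.

\bibitem{BG1} G. Boyer and W. Goddard, Disjoint isolating sets and graphs with maximum isolation number, \textit{Discrete Appl. Math.} 356 (2024), 110--116.

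\bibitem{BG2} G. Boyer and W. Goddard, Bounds on independent isolation in graphs, arXiv:2503.09795 (2025).

\bibitem{CH} Y. Caro and A. Hansberg, Partial domination---the isolation number of a graph, \textit{Filomat} 31 (2017), 3925--3944.

\bibitem{Favaron} O. Favaron, Two relations between the parameters of independence and irredundance, \textit{Discrete Math.} 70 (1988), 17--20.

\bibitem{FK} O. Favaron and P. Kaemawichanurat, Inequalities between the $K_k$-isolation number and the independent $K_k$-isolation number of a graph, \textit{Discrete Appl. Math.} 289 (2021), 93--97.

\bibitem{LHHF} J. Lewis, S.T. Hedetniemi, T.W. Haynes, and G.H. Fricke, Vertex-edge domination, \textit{Util. Math.} 81 (2010), 193--213.

\bibitem{MS} G. MacGillivray and K. Seyffarth, Bounds for the independent domination number of graphs and planar graphs, \textit{J. Combin. Math. Combin. Comput.} 49 (2004), 33--55.

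\bibitem{Peters} K.W. Peters, \textit{Theoretical and Algorithmic Results on Domination and Connectivity}, Ph.D. thesis, Clemson University, 1986.

\bibitem{Zylinski} P. \.{Z}yli\'{n}ski, Vertex-edge domination in graphs, \textit{Aequationes Math.} 93 (2019), 735--742.

\end{thebibliography}

\end{document}
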